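# A short proof of C\*-rigidity for Roe algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez and Vigolo proved that uniformly locally finite metric spaces with isomorphic Roe algebras are coarsely equivalent. We give a short proof from the definitions. It uses no uniformization theorem and no Baire category argument: both uniform estimates that are needed follow from the bounded convergence theorem, applied to a sum with random signs. The proof treats Roe algebras, uniform Roe algebras and band-dominated algebras together, and requires only that balls be finite.

## 1. Introduction

### Definitions and statement

All metric spaces are nonempty and *locally finite*, meaning that every closed ball $B(x,r)$ is finite. In particular, they are countable. A space is *uniformly* locally finite if $\sup_x|B(x,r)|<\infty$ for every $r$.

A map $f\colon X\to Y$ is *controlled* if for each $r$ there is $S$ such that $d(x,x')\le r$ implies $d(f(x),f(x'))\le S$. Two maps are *close* if they are at uniformly bounded distance. A controlled map $f$ is a *coarse equivalence* if there is a controlled map $g\colon Y\to X$ such that $fg$ and $gf$ are close to the identity maps.

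Let $H$ be a nonzero complex Hilbert space. For $A\subseteq X$, let $1_A$ be the projection of $\ell^2(X;H)$ onto $\ell^2(A;H)$, and write $1_x=1_{\{x\}}$. A bounded operator $t$ has *propagation at most $r$* if $1_{x'}t1_x=0$ whenever $d(x,x')>r$. It is *locally compact* if $t1_x$ and $1_xt$ are compact for all $x$.

Let $C^*_{\rm cp}(X;H)$ be the norm closure of the operators of finite propagation, and $C^*_{\rm Roe}(X;H)$ the norm closure of the locally compact operators of finite propagation. For $H=\ell^2(\mathbb N)$, these are the band-dominated algebra $C^*_{\rm cp}(X)$ and the Roe algebra $C^*_{\rm Roe}(X)$. For $H=\mathbb C$, both equal the uniform Roe algebra $C^*_{\rm u}(X)$.

Call a C\*-algebra $\mathcal A\subseteq\mathcal B(\ell^2(X;H))$ *Roe-like over $X$* if it has the following properties.

* **(R1)** $\mathcal A$ contains every locally compact operator of finite propagation.
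* **(R2)** $t\mathcal A\subseteq\mathcal A$ for every operator $t$ of finite propagation.
* **(R3)** Every $a\in\mathcal A$ is *quasi-local*: $\sup\{\|1_Ca1_D\|:d(C,D)\ge R\}\to0$ as $R\to\infty$.

All the algebras above are Roe-like. Property (R1) holds by definition. Property (R3) holds for operators of finite propagation and passes to norm limits. For (R2), the only point to check is that $ta$ is locally compact when $a$ is. This follows from $1_xta=1_xt1_{B(x,r)}a$, where $r$ bounds the propagation of $t$. The algebra of all quasi-local operators is also Roe-like.

**Theorem A.** *Let $X$ and $Y$ be locally finite metric spaces. If a Roe-like algebra over $X$ is $*$-isomorphic to a Roe-like algebra over $Y$, then $X$ and $Y$ are coarsely equivalent. In particular, this holds if*
$$C^*_{\rm Roe}(X)\cong C^*_{\rm Roe}(Y),\qquad C^*_{\rm u}(X)\cong C^*_{\rm u}(Y),\qquad\text{or}\qquad C^*_{\rm cp}(X)\cong C^*_{\rm cp}(Y).$$

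### Previous results

For uniformly locally finite spaces, Špakula and Willett [ŠW] proved rigidity assuming property A. Baudier, Braga, Farah, Khukhro, Vignati and Willett [B+] removed that assumption for uniform Roe algebras. Martínez and Vigolo [MV1, Theorem A] then proved all three displayed cases. Their memoir [MV2] extends this to proper extended metric spaces, quasi-local algebras and stable isomorphisms.

To our knowledge, [MV1] gives the simplest previous proof for Roe algebras. It has four steps.

1. Implement the isomorphism by a unitary $U$.
2. Invoke the *uniformization theorem* of Braga and Vignati [BV, Theorems 3.4 and 3.5]. It says that for all $r$ and $\delta>0$ there is $R$ such that, for every contraction $t$ of propagation at most $r$, the operator $UtU^*$ is within $\delta$ of an operator of propagation at most $R$.
3. Prove a concentration inequality and combine it with step 2 to find blocks of $U$ of large norm.
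4. Use step 2 again to show that these blocks define a coarse equivalence.

Step 2 is a substantial theorem, building on Baire category arguments of Braga and Farah [BF]. It is quoted without proof in [MV1], and a generalization is proved in [MV2].

More is now known for uniform Roe algebras. Vignati [V] obtained a bijective coarse equivalence, and Zhang [Z] extended this to all uniformly locally finite coarse spaces. Zhang avoids uniformization by using a fourth-moment estimate for a random diagonal unitary, decompositions into matchings, and a paving lemma. That argument works with scalar matrix entries and does not treat $C^*_{\rm Roe}$ or $C^*_{\rm cp}$.

### What is new

The contribution is the proof in Section 2, which eliminates step 2. Uniformization bounds a *supremum* over a family of operators, but rigidity needs only a bound on an *average*. Since each member of the family satisfies its own decay estimate, the bounded convergence theorem gives decay of the average. This reduces step 3 to one line, (1) below, and the estimate behind step 4 to another, (3). The proof quotes no result about Roe algebras.

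Several ingredients are borrowed. Spatial implementation and the use of rank-one test operators go back to [ŠW]. Random signs appear in [MV1, Section 3], where they select one operator to which uniformization is then applied. Random phases appear in [Z]. The conclusions of Lemmas 1 and 2 are the two facts that [MV1] derives from uniformization, and we assemble them in essentially the same way.

Section 3 is not needed for Theorem A. It shows that the description of outer automorphisms in [MV1, Theorem B] also follows without uniformization.

## 2. Proof of Theorem A

For vectors $u,v$, write $vu^*$ for the operator $\xi\mapsto\langle\xi,u\rangle v$. The symbol $\mathbb E$ denotes expectation over a countable family $\varepsilon=(\varepsilon_i)$ of independent uniform signs $\pm1$. Each random operator series below converges strongly, and its partial sums are contractions. Hence the functions we integrate are measurable, and their expectations may be computed term by term.

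### Putting both algebras on one Hilbert space

Let $\Phi\colon\mathcal A\to\mathcal A'$ be the isomorphism. By (R1), both algebras contain $vu^*$ for all finitely supported $u,v$, so they contain all compact operators. Their minimal projections are therefore exactly the rank-one projections. Thus $\Phi(\xi\xi^*)=\eta\eta^*$ for some unit vectors $\xi,\eta$. For $a\in\mathcal A$,
$$\|a\xi\|=\|a\,\xi\xi^*\|=\|\Phi(a)\,\eta\eta^*\|=\|\Phi(a)\eta\|.$$
Since $\mathcal A\xi$ and $\mathcal A'\eta$ are the whole Hilbert spaces, $U(a\xi)=\Phi(a)\eta$ defines a unitary. It satisfies $\Phi(a)=UaU^*$.

Identify the two Hilbert spaces by $U$. We now have a single algebra $\mathcal A$ that is Roe-like over both $X$ and $Y$. Write $P_A$ for the projection associated with $A\subseteq X$, and $Q_C$ for the one associated with $C\subseteq Y$. The *$Y$-support* of a vector $u$ is $\{y:Q_yu\neq0\}$. The roles of $X$ and $Y$ are symmetric.

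An operator of finite propagation need not belong to $\mathcal A$, but the following substitute is enough.

> **(∗)** If $t$ has finite $X$-propagation and the vectors $u_i$ have pairwise disjoint $Y$-supports, then there is $a\in\mathcal A$ with $au_i=tu_i$ for all $i$.

Indeed, let $q$ be the projection onto the closed span of all the vectors $Q_yu_i$. It has $Y$-propagation zero, and each $qQ_y$ has rank at most one. So $q\in\mathcal A$ by (R1) for $Y$, and $a=tq\in\mathcal A$ by (R2) for $X$. Finally, $qu_i=u_i$.

### Large blocks exist

**Lemma 1.** *There are $R\ge0$ and a map $g\colon Y\to X$ such that $\|Q_{B(y,R)}P_{g(y)}\|>\frac12$ for all $y\in Y$.*

*Proof.* Choose a unit vector $e_y$ in the range of each $Q_y$. The operator
$$s_\varepsilon=\sum_{x\in X}\varepsilon_xP_x$$
is a unitary of $X$-propagation zero. By (∗), it agrees on all the $e_y$ with an element of $\mathcal A$. So, for each fixed $\varepsilon$, (R3) for $Y$ gives
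$$m_R(\varepsilon):=\inf_{y\in Y}\|Q_{B(y,R)}s_\varepsilon e_y\|^2\longrightarrow1\qquad(R\to\infty).$$
By bounded convergence, there is an integer $R$ with $\mathbb E\,m_R>\frac14$. For every $y$, using $\sum_x\|P_xe_y\|^2=1$, we get
$$\tfrac14<\mathbb E\|Q_{B(y,R)}s_\varepsilon e_y\|^2=\sum_{x}\|Q_{B(y,R)}P_xe_y\|^2\le\sup_{x}\|Q_{B(y,R)}P_x\|^2.\tag{1}$$
Hence a suitable point $g(y)$ exists. ∎

### Large blocks over a small set are close together

**Lemma 2.** *For all $r\ge0$ and $\delta>0$ there is $S=S(r,\delta)$ with the following property. If $A\subseteq X$ has diameter at most $r$, and $C,D\subseteq Y$ satisfy $\|P_AQ_C\|>\delta$ and $\|P_AQ_D\|>\delta$, then $d(C,D)\le S$.*

*Proof.* Suppose not. Since finitely supported vectors are dense, there are sets $A_n\subseteq X$ of diameter at most $r$, and unit vectors $u_n,v_n$ with finite $Y$-supports $C_n,D_n$, such that
$$\|P_{A_n}u_n\|>\delta,\qquad\|P_{A_n}v_n\|>\delta,\qquad d(C_n,D_n)\to\infty.\tag{2}$$
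By local finiteness, a set of diameter at most $r$ meets only finitely many other such sets. After passing to a subsequence, either

* **(a)** the $A_n$ are pairwise disjoint, or
* **(b)** the $A_n$ all equal one set $A$.

In case (b), we may also assume that $C_1,D_1,C_2,D_2,\dots$ are pairwise disjoint. To see this, note that any bounded subset of $Y$ misses $C_n$ or $D_n$ when $n$ is large. We can therefore choose $w_1,w_2,\dots$ recursively from among the vectors $u_n,v_n$, so that the $Y$-support of $w_k$ is at distance at least $k$ from those of its predecessors. Replacing $(u_n,v_n)$ by $(w_{2n-1},w_{2n})$ preserves (2).

In both cases, put
$$t_\varepsilon=\sum_k\varepsilon_k\,P_{A_k}\,v_ku_k^*\,P_{A_k}.$$

In case (a), this is a block-diagonal contraction with rank-one blocks. It is locally compact over $X$ and has $X$-propagation at most $r$, so it lies in $\mathcal A$ by (R1).

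In case (b), it equals $P_A\big(\sum_k\varepsilon_kv_ku_k^*\big)P_A$, which is a contraction because $(u_k)$ and $(v_k)$ are orthonormal sequences. It has $X$-propagation at most $r$, so by (∗) it agrees on all the $u_n$ with an element of $\mathcal A$.

In either case, (R3) for $Y$ gives $\langle t_\varepsilon u_n,v_n\rangle\to0$ for each fixed $\varepsilon$. By bounded convergence, $\mathbb E\big[\varepsilon_n\langle t_\varepsilon u_n,v_n\rangle\big]\to0$. But only the term $k=n$ contributes to this expectation, so
$$\mathbb E\big[\varepsilon_n\langle t_\varepsilon u_n,v_n\rangle\big]=\|P_{A_n}u_n\|^2\,\|P_{A_n}v_n\|^2>\delta^4\tag{3}$$
for every $n$. This is a contradiction. ∎

### The coarse equivalence

Lemma 1 and its symmetric version give $R\ge0$ and maps $g\colon Y\to X$ and $f\colon X\to Y$ such that, for all $x$ and $y$,
$$\|Q_{B(y,R)}P_{g(y)}\|>\tfrac12,\qquad\|P_{B(x,R)}Q_{f(x)}\|>\tfrac12.\tag{4}$$
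Write $x\sim y$ if $\|P_{B(x,R)}Q_{B(y,R)}\|>\frac12$. Taking adjoints shows that this definition is symmetric in $X$ and $Y$. By (4), we always have $x\sim f(x)$ and $g(y)\sim y$.

Lemma 2, applied to $A=B(x,R)\cup B(x',R)$, $C=B(y,R)$ and $D=B(y',R)$, shows that
$$x\sim y,\quad x'\sim y',\quad d(x,x')\le r\qquad\Longrightarrow\qquad d(y,y')\le S(r+2R,\tfrac12)+2R.$$
Applied to $x\sim f(x)$ and $x'\sim f(x')$, this says that $f$ is controlled. Applied to $g(y)\sim y$ and $g(y)\sim f(g(y))$, with $r=0$, it says that $fg$ is close to $\mathrm{id}_Y$. By symmetry, $g$ is controlled and $gf$ is close to $\mathrm{id}_X$. This proves Theorem A. ∎

## 3. Supplement: outer automorphisms

Let $H=\ell^2(\mathbb N)$, and let $\mathcal A$ be $C^*_{\rm Roe}(X)$ or $C^*_{\rm cp}(X)$. Its multiplier algebra is
$$\mathcal M=\{t\in\mathcal B(\ell^2(X;H)):t\mathcal A\subseteq\mathcal A,\ \mathcal At\subseteq\mathcal A\}.$$
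By (R2) and taking adjoints, $C^*_{\rm cp}(X)\subseteq\mathcal M$. Let $\mathrm{Out}(\mathcal A)$ be the automorphism group of $\mathcal A$ modulo conjugations by unitaries of $\mathcal M$. Let $\mathrm{CE}(X)$ be the group of coarse equivalences $X\to X$ modulo closeness.

We recall the standard map between these groups (see [BV, MV1]). A unitary $W$ *covers* a coarse equivalence $f$ if, for some $c$, we have $1_yW1_x=0$ whenever $d(y,f(x))>c$. To construct one, choose a retraction $\pi\colon X\to f(X)$ close to the identity, and take a direct sum over $z\in f(X)$ of unitaries
$$\ell^2(f^{-1}(z);H)\to\ell^2(\pi^{-1}(z);H).$$
These exist because both spaces are separable and infinite-dimensional.

Comparing supports shows that conjugation by $W$ or $W^*$ preserves finite propagation and local compactness. It also shows that products of covering unitaries cover composites, and that $W'W^*$ has finite propagation if $W$ and $W'$ cover close maps. Hence $\tau[f]=[\operatorname{Ad}W]$ defines a homomorphism $\mathrm{CE}(X)\to\mathrm{Out}(\mathcal A)$.

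**Theorem B** (Martínez–Vigolo [MV1, MV2]). *For every locally finite metric space $X$, the map $\tau$ is an isomorphism.*

The orthogonalization and the final factorization below are adapted from [MV1, Theorem 4.5]. We use a single isometry in place of their net of unitaries, so no uniformization is required.

*Proof.* **Injectivity.** Suppose that $W$ covers $f$ with constant $c$, and that $\operatorname{Ad}W=\operatorname{Ad}w$ on $\mathcal A$ for a unitary $w\in\mathcal M$. Then $w^*W$ commutes with the compact operators, so it is scalar and $W\in\mathcal M$. Fix a unit vector $h\in H$ and let $p=1\otimes hh^*\in\mathcal A$. Then $Wp\in\mathcal A$, and $\|1_{B(f(x),c)}Wp1_x\|=1$ for all $x$. By (R3), $f$ is close to the identity.

**Surjectivity.** Given an automorphism, take $U$, $f$ and $R$ from Section 2, with $Y=X$. In the notation used there, $\|P_AQ_C\|=\|1_CU1_A\|$. Apply (4) and Lemma 2 with $A=B(x,R)$, $C=\{f(x)\}$, $D=X\setminus B(f(x),s)$ and arbitrarily small $\delta$. This gives
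$$\sup_x\|1_{X\setminus B(f(x),s)}U1_x\|\to0\qquad(s\to\infty).$$
Let $W$ cover $f$, and put $T=W^*U$. For each $s$ there is $s'$, independent of $x$, such that $W^*$ maps vectors supported in $B(f(x),s)$ to vectors supported in $B(x,s')$. Therefore
$$\rho(s):=\sup_x\|1_{X\setminus B(x,s)}T1_x\|\to0.$$
The unitary $T$ normalizes $\mathcal A$, and hence $\mathcal M$. It suffices to show that $T\in\mathcal M$.

Let $(b_k)_{k\ge1}$ be an orthonormal basis of $\ell^2(X;H)$ with each $b_k$ supported at a single point $x_k$. Define vectors $v_k,w_k$ recursively as follows.

* Let $v_k$ be a unit vector supported at $x_k$ and orthogonal to $v_j$ and $T^*1_yw_j$ for all $j<k$ and $y\in X$. It exists because the earlier $w_j$ are finitely supported and $\dim H=\infty$.
* Let $w_k=1_{F_k}Tv_k$, where $F_k\subseteq X$ is finite and $\|Tv_k-w_k\|\le2^{-k}$.

Then $1_yw_k\perp1_yw_j$ for all $y$ and all $j\ne k$. So, for any sets $E_k\subseteq X$, the vectors $1_{E_k}w_k$ are pairwise orthogonal, and $b_k\mapsto1_{E_k}w_k$ defines an operator of norm $\sup_k\|1_{E_k}w_k\|$.

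In particular, the operator $L\colon b_k\mapsto w_k$ is within $\rho(s)$ of the operator $b_k\mapsto1_{B(x_k,s)}w_k$, which has propagation at most $s$. Hence $L\in C^*_{\rm cp}(X)\subseteq\mathcal M$.

The isometry $V\colon b_k\mapsto v_k$ has propagation zero, so $V^*\in\mathcal M$ and $TV^*T^*\in\mathcal M$. The difference $TV-L$ is Hilbert–Schmidt, so $TV\in\mathcal M$. Therefore
$$T=(TV^*T^*)(TV)\in\mathcal M,$$
and $[\operatorname{Ad}U]=\tau[f]$. ∎
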